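\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Tubes and commutation classes in affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(w)$ be the number of commutation classes of reduced words of an element $w$ of an irreducible affine Coxeter group. Biagioli, Jouhet and Nadeau classified, type by type, the elements with $c(w)=1$. They found that the growth sequence of these elements is ultimately periodic, and asked for a uniform geometric explanation. We give one, and extend it to all values of $c(w)$. Either the alcove of $w$ lies with the fundamental alcove in one of finitely many explicit tubes, or at most $2c(w)+1$ parallel walls separate the two. This bound is sharp. We then show that $c(w)$ is within a factor $C^{d}$ of $\binom{\ell(w)}{d}$, where $d$ is the distance from $w$ to the tubes, and we find its leading term for fixed $d$. For every real $\delta\geq0$, the elements with $c(w)\leq\ell(w)^\delta$ have an ultimately periodic growth sequence, given by a type-free formula.
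\end{abstract}

\maketitle

\section*{Introduction}

The reduced words of an element $w$ of a Coxeter group $W$ fall into \emph{commutation classes}: two words are in the same class when they differ by a sequence of swaps of neighbouring letters that commute. We write $c(w)$ for the number of classes. The elements with $c(w)=1$ are called \emph{fully commutative} (FC). Their theory was developed by Stembridge~\cite{St}, Fan~\cite{Fan} and Graham~\cite{Graham}, in connection with generalized Temperley--Lieb algebras.

Biagioli, Jouhet and Nadeau~\cite{BJN} described the set $W^{FC}$ of FC elements for every irreducible affine group, through a case-by-case study of heaps and with computer calculations in the exceptional types. They deduced that the \emph{growth sequence} of $W^{FC}$, which counts its elements by length, is ultimately periodic; type $\aff A$ is due to Hanusa and Jones~\cite{HJ}. For the classical types, minimal periods were then found in~\cite{JN} and closed generating functions in~\cite{BBJN}. Nadeau~\cite{Nadeau} determined all Coxeter groups for which periodicity holds. Gaetz and Gao~\cite{GG} related \emph{infinite} FC words to minuscule and cominuscule nodes by a uniform argument. The last section of~\cite{BJN} asks for a uniform explanation of the periodicity in terms of alcoves.

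The goal of this paper is to answer that question by a theorem about all elements of $W$. Let $A_0$ be the fundamental alcove. Call a subspace of codimension two \emph{singular} if it lies in at least three walls. Call a direction \emph{free} if every singular subspace lies in a wall parallel to it. The walls parallel to a free direction cut the space into \emph{tubes}. We say that $w$ is \emph{tubular} if $w=1$, or if $A_0$ and $wA_0$ lie in a common tube. These elements are listed explicitly in Proposition~\ref{prop:param}. Let $\kappa(w)$ be the largest number of parallel walls separating $A_0$ from $wA_0$. Theorem~\ref{thm:main} reads as follows.

\medskip
\noindent\textbf{Main result}: \emph{In an irreducible affine Coxeter group, tubular elements are fully commutative, and every other element satisfies
\[\kappa(w)\leq 2c(w)+1 .\]
In simply laced types it satisfies $\kappa(w)\leq c(w)+1$. Each bound is attained, in suitable types, for every value of $c(w)$.}
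\medskip

Thus an FC element which crosses four parallel walls is tubular, whatever the rank. Moreover, for each $c\geq2$, only finitely many elements have exactly $c$ commutation classes. The proof uses neither heaps nor a computer, and only $\aff G_2$ needs a separate argument.

The free directions are the conjugates of certain fundamental weights $\omega_i$, $i\in I$. Let $W_i$ be the stabilizer of $\omega_i$ in the finite Weyl group $W_0$, and let $P_i(q)$ be the quotient of the Poincar\'e polynomials of $W_0$ and $W_i$. Define $h_i$ by requiring that $h_i\omega_i$ be the sum of the positive roots not orthogonal to $\omega_i$. In the numbering of~\cite{Bourbaki} the data are as follows, with $I=\emptyset$ for $\aff F_4$ and $\aff E_8$.
{\small
\[
\begin{array}{l||c|c|c|c|c|c|c}
\textsc{Type}&\aff A_{n}&\aff B_n&\aff C_n&\aff D_n&\aff E_6&\aff E_7&\aff G_2\\ \hline
I&1,\dots,n&1,\,n&1,\,n&1,\,n-1,\,n&1,\,6&7&1\\
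P_i(1)&\binom{n+1}{i}&2n,\,2^n&2n,\,2^n&2n,\,2^{n-1},\,2^{n-1}&27&56&6\\
h_i&n+1&2n-1,\,2n&2n,\,n+1&2n-2&12&18&5
\end{array}
\]}
A single formula now gives the periodic parts of all the series of~\cite{BJN} (Theorem~\ref{thm:count}).

\medskip
\noindent\textbf{Corollary A}: \emph{Up to a Laurent polynomial,}
\[\sum_{w\in W^{FC}}q^{\ell(w)}=\sum_{i\in I}\frac{P_i(q)P_i(q^{-1})}{1-q^{h_i}}.\]

We next pass from the tubes to the whole group. The \emph{defect} $d(w)$ is the least number of separating walls parallel to a free direction, the minimum being taken over these directions. If there is none, $d(w)=\ell(w)$. Theorems~\ref{thm:order} and~\ref{thm:lead} show that the defect governs $c(w)$.

\medskip
\noindent\textbf{Theorem B}: \emph{There is a constant $C=C(W)$ such that every $w\in W$, of length $\ell$ and defect $d$, satisfies
\[C^{-d}\binom{\ell}{d}\leq c(w)\leq C^{d}\binom{\ell}{d}\qquad\text{and}\qquad c(w)\geq2^{\lfloor d/C\rfloor}.\]
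For fixed $d\geq 1$, we determine $c(w)$ up to $O(\ell^{d-1})$.}
\medskip

The periodicity theorem of~\cite{BJN} is then the case $\delta=0$ of the following statement (Corollary~\ref{cor:threshold}).

\medskip
\noindent\textbf{Corollary C}: \emph{Let $\delta\geq0$ be real. For all but finitely many $w$, one has $c(w)\leq\ell(w)^\delta$ if and only if $d(w)\leq\delta$. The growth sequence of these elements is ultimately periodic, and its periodic part is given by a type-free formula.}
\medskip

When $I\neq\emptyset$, periodicity fails for every threshold growing faster than all polynomials. One thing is not achieved here: the finitely many non-tubular FC elements are characterized, but we have no closed type-free formula counting them. For that count, and for the exact start of periodicity, one still needs~\cite{BJN,BBJN}.

\section{Fully commutative elements, alcoves and tubes}\label{sec:prelim}

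In this section we express commutation classes in terms of walls, and then determine the free directions. Standard facts are taken from~\cite{Bourbaki,Humphreys}.

\subsection{Alcoves}

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $n$ in a Euclidean space $V$. It has simple roots $\alpha_i$, fundamental weights $\omega_i$, coroot lattice $Q^\vee$, Weyl group $W_0$, and $N$ positive roots. We assume $n\geq2$, since every element of $\aff A_1$ is tubular and FC. Set
\[r=1\ \text{ if $\Phi$ is simply laced},\qquad r=2\ \text{ otherwise}.\]
In the simply laced case every root counts as both long and short. Two roots are \emph{obtuse} (\emph{resp.} \emph{acute}) if their inner product is negative (\emph{resp.} positive). For $v\neq0$, the roots not orthogonal to $v$ span $V$, because their span is $W_0$-stable.

The \emph{walls} are the hyperplanes $(\alpha,\cdot)=m$ with $\alpha\in\Phi$ and $m\in\Z$. The affine Coxeter group $W=Q^\vee\rtimes W_0$, with generating set $S$, acts simply transitively on alcoves. We identify $w\in W$ with any pair of alcoves $(A,B)=(xA_0,xwA_0)$, and write $c(A,B)=c(w)$, and likewise for other statistics. The reduced words of $w$ correspond to the minimal galleries from $A$ to $B$. These cross each separating wall once, and no other wall. Equivalently, they are traced out by \emph{monotone paths}, that is, polygonal paths which meet each wall at most once and avoid all intersections of two walls.

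Choose generic points $a\in A$ and $b\in B$. The \emph{coordinates} of the pair, which are those of Shi~\cite{Shi} when $A=A_0$, are
\[k_\alpha=\lfloor(\alpha,b)\rfloor-\lfloor(\alpha,a)\rfloor\qquad(\alpha\in\Phi).\]
We have $k_{-\alpha}=-k_\alpha$ and $|k_\alpha-(\alpha,b-a)|<1$. Also $\ell(w)=\sum_{\alpha>0}|k_\alpha|$ and $\kappa(w)=\max_\alpha k_\alpha$. If a root $\gamma$ is a sum of $p$ roots $\beta_1,\dots,\beta_p$, then
\begin{equation}\label{eq:add}
|k_\gamma-k_{\beta_1}-\dots-k_{\beta_p}|\leq p-1 .
\end{equation}
We will use this inequality constantly.

\subsection{Singular flats and commutation classes}

A \emph{singular flat} is an affine subspace $X$ of codimension two contained in at least three walls. Equivalently, it is the intersection of two walls which are neither parallel nor orthogonal. The roots normal to the walls through $X$ form an irreducible root system of rank two. These walls cut $V$ into cyclically ordered sectors. We call $X$ \emph{inverted} if they all separate $A$ from $B$. In that case $A$ and $B$ lie in opposite sectors, and a minimal gallery goes around $X$ in one of two ways.

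The following lemma is standard; compare~\cite{GL,BCL}.

\begin{lemma}\label{lem:classes}
For two minimal galleries from $A$ to $B$, the following are equivalent:
\begin{enumerate}
\item they lie in the same commutation class;
\item they cross any two non-orthogonal separating walls in the same order;
\item they go around each inverted flat in the same way.
\end{enumerate}
\end{lemma}

\begin{proof}
Two consecutive walls of a minimal gallery are orthogonal exactly when the corresponding letters commute, so (1) implies (2). If (2) holds and the galleries differ, then two consecutive walls of the first appear in the opposite order in the second. They are orthogonal, so we can swap them, and (1) follows by induction. Finally, the order of two non-orthogonal walls is forced if they are parallel or meet in a flat that is not inverted. The two ways around an inverted flat cross its walls in opposite orders. Hence (2) and (3) are equivalent.
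\end{proof}

Let $\Conv(A,B)$ be the intersection of the open half-spaces which are bounded by walls and contain $A\cup B$. The alcoves in it are those lying on minimal galleries from $A$ to $B$.

\begin{lemma}\label{lem:basic}
Let $D,D'$ be consecutive alcoves of a minimal gallery from $A$ to $B$.
\begin{enumerate}
\item[(a)] $c(A,B)\geq c(A,D)\,c(D,B)$.
\item[(b)] $c(A,B)\geq c(A,D')+c(D,B)-1$.
\item[(c)] If exactly $m$ singular flats meet $\Conv(A,B)$, then $c(A,B)\geq m+1$. If $m=0$, then $c(A,B)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:classes} by concatenating galleries.

For (b), start from the given gallery. Varying its part from $A$ to $D'$ gives $c(A,D')$ classes. Varying its part from $D$ to $B$ gives $c(D,B)$ classes. Variations of the second kind preserve the order of the walls separating $A$ from $D'$, so the two lists have only one class in common.

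For (c), let $X$ be a singular flat meeting $\Conv(A,B)$. It is inverted, and all alcoves around a generic point of $X\cap\Conv(A,B)$ lie in $\Conv(A,B)$. Some minimal gallery passes through the two of them lying in the sectors of $A$ and $B$, so both ways around $X$ occur. By Matsumoto's theorem, braid moves connect the commutation classes, and each such move changes the way around exactly one flat. A spanning tree of this graph therefore has at least $m$ edges. If $c(A,B)\geq2$, some minimal gallery admits a braid move, and the corresponding singular flat meets $\Conv(A,B)$.
\end{proof}

The simple roots of an irreducible system of rank two are obtuse. Hence part (c) also gives:
\begin{equation}\label{eq:crit}
\text{if no two roots with positive coordinates are obtuse, then } c(A,B)=1.
\end{equation}

\subsection{Tubes}

For $v\in V$, let $\Phi_v=\Phi\cap v^\perp$ and $U_v=\{\beta\in\Phi:(\beta,v)>0\}$. A \emph{$v$-wall} is a wall normal to a root of $\Phi_v$.

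\begin{definition}
The vector $v$ is \emph{free} if every singular flat lies in a $v$-wall. The components of the complement of the $v$-walls are then called \emph{$v$-tubes}. Let $d_v(w)$ be the number of $v$-walls separating $A_0$ from $wA_0$. The \emph{defect} $d(w)$ is the minimum of $d_v(w)$ over all free $v$, and $w$ is \emph{tubular} if $d(w)=0$.
\end{definition}

The zero vector is free and $d_0(w)=\ell(w)$, so this agrees with the introduction. If $\Phi\neq G_2$, let $I$ be the set of $i$ such that $\alpha_i$ has coefficient $1$ in the highest root of $\Phi$, or $\alpha_i^\vee$ has coefficient $1$ in the highest root of $\Phi^\vee$. These are the cominuscule and minuscule nodes. If $\Phi=G_2$, let $I=\{1\}$, where $\alpha_1$ is short. For $\Phi\neq G_2$, the next proposition is a geometric form of~\cite[Theorem~5.5]{GG}.

\begin{proposition}\label{prop:free}
If $U_v$ contains no obtuse pair, then $v$ is free. The nonzero free vectors are the positive multiples of the $W_0$-conjugates of the $\omega_i$, $i\in I$.
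\end{proposition}

\begin{proof}
If a singular flat lies in no $v$-wall, then $v$ determines a positive system among its normal roots, and the two simple roots form an obtuse pair in $U_v$. This proves the first claim.

Suppose $\Phi\neq G_2$. An obtuse pair $\beta,\gamma\in U_v$ is then a base of the roots in its plane, so the singular flat $\beta^\perp\cap\gamma^\perp$ lies in no $v$-wall. Thus $v$ is free exactly when $U_v$ has no obtuse pair. This condition is the same for $\Phi$ and $\Phi^\vee$. It holds for $\omega_i$, $i\in I$, because the sum of two obtuse, non-opposite roots is a root.

Conversely, let $v\neq0$ be dominant and free. Suppose that $\alpha_i,\alpha_j\in U_v$ with $i\neq j$. The sum of the simple roots on the path from $i$ to $j$, omitting $\alpha_i$, is a root of $U_v$ obtuse to $\alpha_i$, which is impossible. So $v$ is a multiple of some $\omega_i$, and by duality we may assume that $\alpha_i$ is long. If some root has $\alpha_i$-coefficient at least $2$, one of least height has the form $\beta+\alpha_i$ with $\beta\in U_v$. Since $|\beta+\alpha_i|\leq|\alpha_i|$, the roots $\beta$ and $\alpha_i$ are obtuse. This is again impossible, so $i\in I$.

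In type $G_2$, the singular flats are the points at which all long roots take integer values, and some of them lie on no short wall. Hence $v$ is free exactly when it is orthogonal to a long root.
\end{proof}

In particular, if $v\neq0$ is free then $\Phi_v$ spans $v^\perp$. Each $v$-tube is then the product of the line $\R v$ and a bounded polytope.

\section{Characterization}\label{sec:char}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Every tubular element is FC. Every non-tubular element $w$ satisfies
\[\kappa(w)\leq r\,c(w)+1.\]
For each $r\in\{1,2\}$ and each $c\geq1$, equality holds for some non-tubular element with $c(w)=c$.
\end{theorem}

The first assertion is the easy one. If $A$ and $B$ lie in a common tube, so does $\Conv(A,B)$. A tube meets no singular flat, so Lemma~\ref{lem:basic}(c) applies.

The inequality rests on two lemmas, which are proved in Section~\ref{sub:tech}. In both, $c=c(A,B)$.

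\begin{lemma}[Obtuse Lemma]\label{lem:obtuse}
Let $\Phi\neq G_2$. If $\beta,\gamma$ are obtuse and $k_\beta,k_\gamma\geq1$, then $k_\beta+k_\gamma\leq c$.
\end{lemma}

\begin{lemma}[Closure Lemma]\label{lem:closure}
Let $\Phi\neq G_2$ and $\kappa(A,B)\geq rc+2$. Then no two roots with positive coordinates are obtuse. Moreover, if $\zeta_1$, $\zeta_2$ and $\zeta_1+\zeta_2$ are roots and $k_{\zeta_1}=k_{\zeta_2}=0$, then $k_{\zeta_1+\zeta_2}=0$.
\end{lemma}

\begin{proof}[Proof of the inequality for $\Phi\neq G_2$]
Suppose $\kappa(A,B)\geq rc+2$, and let $\Pi=\{\beta\in\Phi:k_\beta\geq0\}$. By~\eqref{eq:add} and Lemma~\ref{lem:closure}, every root which is a sum of two elements of $\Pi$ lies in $\Pi$. Also $\Pi\cup-\Pi=\Phi$. By~\cite[Ch.~VI, \S1.7, Prop.~20]{Bourbaki}, a subset with these two properties has the form $\{\beta:(\beta,v)\geq0\}$ for some $v\in V$. Thus
\begin{equation}\label{eq:sign}
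\Phi_v=\{\beta:k_\beta=0\},\qquad U_v=\{\beta:k_\beta>0\}.
\end{equation}
By Lemma~\ref{lem:closure} and Proposition~\ref{prop:free}, $v$ is free. Since $d_v(A,B)=0$, the pair is tubular.
\end{proof}

\begin{corollary}\label{cor:FC}
The set $W^{FC}$ consists of the tubular elements, together with the finitely many other elements for which $\kappa\leq r+1$ and $\Conv(A,B)$ meets no singular flat. If $\Phi\neq G_2$, the last condition says that the roots with positive coordinates are pairwise non-obtuse. An element with exactly $c\geq2$ commutation classes has length at most $(rc+1)N$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}, Lemma~\ref{lem:basic}(c), \eqref{eq:crit} and Lemma~\ref{lem:obtuse}.
\end{proof}

\subsection{Type $\aff G_2$}

\begin{proof}[Proof of the inequality for $\Phi=G_2$]
Let $(A,B)$ be non-tubular, so that every long root has a nonzero coordinate. Among three long roots with sum zero, two have coordinates of the same sign. Hence there are long roots $\lambda,\mu$ at angle $2\pi/3$ with $p=k_\lambda\geq1$ and $p'=k_\mu\geq1$. The separating walls normal to $\lambda$ and $\mu$ meet in a $p\times p'$ grid of singular points.

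Up to sign, every root other than $(\lambda-\mu)/3$ is a nonnegative combination of $\lambda$ and $\mu$. Its value at a grid point therefore lies between its values at $a$ and $b$. Put $\phi=(\lambda-\mu,\cdot)$, and let $J$ be the smallest open interval with endpoints in $3\Z$ containing $\phi(a)$ and $\phi(b)$. It follows that a grid point $X$ lies in $\Conv(A,B)$ exactly when $\phi(X)\in J$.

At the first and last corners of the grid, $\phi$ takes integer values at distance less than $1$ from $\phi(a)$ and $\phi(b)$ respectively. These values lie in the closure $\bar J$. An increasing lattice path between the two corners has $p-1$ steps raising $\phi$ by $1$ and $p'-1$ steps lowering it by $1$. We can order the steps so that $\phi$ stays in $\bar J$. Of two consecutive points on this path, at most one is sent to an endpoint of $J$. Lemma~\ref{lem:basic}(c) then gives
\[c\geq1+\lfloor(p+p'-1)/2\rfloor\geq(p+p')/2 .\]
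Hence $|k_\beta|\leq p+p'+1\leq2c+1$ for every long root $\beta$. If $\sigma$ is short, then $3\sigma$ is a sum of two long roots, so $|k_\sigma|<1+\frac23(2c+2)\leq2c+2$.
\end{proof}

\subsection{Technical results}\label{sub:tech}

Throughout this subsection $\Phi\neq G_2$. An \emph{affine root} is a function $f=(\alpha,\cdot)+m$ with $\alpha\in\Phi$ and $m\in\Z$. Inner products of affine roots are those of their gradients $\alpha$. Let $\Inv(A,B)$ be the set of affine roots positive on $A$ and negative on $B$. If $k_\beta\geq0$, exactly $k_\beta$ of them have gradient $-\beta$. For $s\in S$, let $f_s$ be the affine root which is positive on $A_0$ and vanishes on the wall of $s$.

\begin{lemma}\label{lem:one}
Let $g\in\Inv(A,B)$. Let $f_1,\dots,f_p\in\Inv(A,B)$ be distinct, with a common gradient obtuse to $g$. Then $c(A,B)\geq p+1$.
\end{lemma}

\begin{proof}
We use induction on the length, and may assume $p\geq1$. Suppose that some minimal gallery crosses the wall of $g$ at a step $D,D'$ which is neither the first nor the last. The pairs $(A,D')$ and $(D,B)$ are shorter, both have $g$ as an inversion, and each $f_j$ is an inversion of one of them. Lemma~\ref{lem:basic}(b) then gives the result. Otherwise, exchanging $A$ and $B$ if necessary, we may assume $A=A_0$ and $g=f_s$.

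Suppose that $f_t\in\Inv(A,B)$ for some $t\neq s$. If $f_t$ is not one of the $f_j$, apply the induction hypothesis to $(tA_0,B)$. If it is, that pair gives $p$ classes in which $f_t$ is crossed before $g$, and a gallery starting with $s$ gives one more.

In the remaining case every reduced word starts with $s$. Let $t$ be the second letter of one of them, so that $m_{st}\in\{3,4\}$ and $f_t\notin\Inv(A,B)$. Write
\[g'=sf_t=f_t+xg,\qquad tg=g+yf_t,\]
where $x,y>0$ and $xy=m_{st}-2$. Then $g'\in\Inv(A,B)$. We will find a configuration as in the statement inside $\Inv(sA_0,B)=\Inv(A,B)\setminus\{g\}$, which suffices by induction. If $(g',f_j)<0$, we take $g'$ and the $f_j$. So assume $(g',f_j)\geq0$, which gives
\[(f_t,f_j)\geq-x(g,f_j)>0 .\]

Among the positive roots in the span of $f_s$ and $f_t$, only $f_t$ is obtuse to $g$. Hence $f_j$ lies outside this span, and its images under $\langle s,t\rangle$ are positive on $A_0$ and differ from $g$. Let $e$ be a positive root in the span with $e\notin\Inv(A,B)$ and $(e,f_j)>0$. Then $s_ef_j=f_j-(f_j,e^\vee)e$ is negative on $B$, and therefore lies in $\Inv(sA_0,B)$.

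If $tg\in\Inv(A,B)$, apply this with $e=f_t$, and take $tg$ and the $tf_j$. If not, then $m_{st}=4$, since $tg=g'$ when $m_{st}=3$. We now put $e=tg$, and check that
\[(e,f_j)\geq(1-xy)(g,f_j)=-(g,f_j)>0 .\]
Since $s_eg'=tsts\,f_t=-f_t$, we have $(g',s_ef_j)=-(f_t,f_j)<0$. So we take $g'$ and the $s_ef_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obtuse}]
We use induction on $k_\beta+k_\gamma$. If one of the two coordinates is $1$, this is Lemma~\ref{lem:one}. Otherwise each of the intervals $[(\beta,a),(\beta,b)]$ and $[(\gamma,a),(\gamma,b)]$ contains at least two integers, and so contains one on each side of its midpoint. Let $D$ be the alcove containing $(a+b)/2$. The coordinates of $\beta$ and $\gamma$ are positive for both $(A,D)$ and $(D,B)$. Call their sums $m$ and $m'$. By induction and Lemma~\ref{lem:basic}(a), $c\geq mm'\geq m+m'=k_\beta+k_\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
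Fix $\alpha$ with $k_\alpha\geq rc+2$. By Lemma~\ref{lem:obtuse},
\begin{equation}\label{eq:star}
k_\gamma>0\ \text{ and }\ (\beta,\gamma)<0\quad\Longrightarrow\quad k_\beta\leq c-1 .
\end{equation}
Let $\N$ be the set of roots $\beta\neq\alpha$ acute to $\alpha$. It carries the involution $\beta^*=-s_\alpha\beta$. By~\eqref{eq:star}, $k_\beta\geq0$ on $\N$.

\smallskip
\noindent\emph{Step 1. Each $\beta\in\N$ satisfies one of the following:}
\begin{enumerate}
\item[(I)] \emph{each of $k_\beta,k_{\beta^*}$ is $0$ or at least $k_\alpha-1$, and they are not both $0$;}
\item[(II)] \emph{$|\beta|<|\alpha|$, $k_{\beta-\beta^*}=0$, and $k_\beta,k_{\beta^*}\geq c$.}
\end{enumerate}

If $|\beta|=|\alpha|$, then $\beta$ and $\beta^*$ are obtuse with sum $\alpha$. So $k_\beta+k_{\beta^*}\geq k_\alpha-1>c$, and one of the two vanishes by Lemma~\ref{lem:obtuse}. This is (I).

If $|\beta|>|\alpha|$, then $\beta=\alpha+\sigma$ and $\beta^*=\alpha-\sigma$ for a short root $\sigma\perp\alpha$. By symmetry assume $k_\sigma\geq0$. Then $k_\beta\geq k_\alpha-1$, and the same holds for $\beta^*$ if $k_\sigma=0$. If $k_\sigma>0$, the previous argument applied to the obtuse pair $\sigma,\beta^*$, whose sum is $\alpha$, gives $k_{\beta^*}=0$. Again (I) holds.

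If $|\beta|<|\alpha|$, then $r=2$, $\alpha=\beta+\beta^*$, and $\sigma=\beta-\beta^*$ is a long root obtuse to $\beta^*$. Assume $k_\sigma\geq0$ by symmetry. From $\alpha=2\beta^*+\sigma$ we get
\[2c\leq k_\alpha-2\leq2k_{\beta^*}+k_\sigma .\]
If $k_\sigma=0$, this gives $k_{\beta^*}\geq c$, and likewise $k_\beta\geq c$, which is (II). If $k_\sigma$ and $k_{\beta^*}$ are both positive, Lemma~\ref{lem:obtuse} bounds the right side by $2c-1$, a contradiction. So $k_\sigma>0$ forces $k_{\beta^*}=0$ and $k_\beta\geq k_\alpha-1$, which is (I).

\smallskip
\noindent\emph{Step 2. Roots orthogonal to $\alpha$.} Let $\eta\perp\alpha$ with $k_\eta>0$. The set $\N\cup\{\alpha\}$ spans $V$ and is stable under $s_\eta$, so some $\beta\in\N$ is acute to $\eta$. For any such $\beta$, both $s_\eta\beta$ and $\beta^*$ lie in $\N$ and are obtuse to $\eta$. By~\eqref{eq:star} and Step~1, their coordinates vanish. Since $\beta=s_\eta\beta+(\beta,\eta^\vee)\eta$, we obtain
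\begin{equation}\label{eq:perp}
k_{s_\eta\beta}=0,\qquad rc+1\leq k_\alpha-1\leq k_\beta\leq(\beta,\eta^\vee)(k_\eta+1).
\end{equation}
As $(\beta,\eta^\vee)\leq r$, this gives $k_\eta\geq c$.

Thus every positive coordinate is at least $c$. By~\eqref{eq:star}, no two roots with positive coordinates are obtuse. This is the first assertion, and $c=1$ by~\eqref{eq:crit}.

\smallskip
\noindent\emph{Step 3. Closure.} We now have $k_\alpha\geq r+2$. By Step~1, every long root of $\N$ has coordinate $0$ or at least $r+1$. Suppose that $\eta=\zeta_1+\zeta_2$ with $k_{\zeta_1}=k_{\zeta_2}=0$ and $k_\eta\neq0$. Changing signs if necessary, $k_\eta=1$. Then $\eta\perp\alpha$ or $\eta\in\N$.

\smallskip
$\bullet$ Assume $\eta\perp\alpha$. Take $\beta\in\N$ acute to $\eta$. By~\eqref{eq:perp}, $(\beta,\eta^\vee)=r$, so $\beta$ is long and $\eta$ is short. Hence $\zeta_1$ and $\zeta_2$ are obtuse. Number them so that $|\zeta_1|\geq|\zeta_2|$. Then $\eta=s_{\zeta_1}\zeta_2$, and $\zeta_1$ is acute to $\eta$.

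If $(\zeta_1,\alpha)>0$, then~\eqref{eq:perp} applies to $\zeta_1$, contradicting $k_{\zeta_1}=0$. If $(\zeta_1,\alpha)<0$, it applies to
\[-s_\eta\zeta_1=(m-1)\zeta_1+m\zeta_2,\qquad m=(\zeta_1,\eta^\vee)\leq r .\]
But the coordinate of this root is at most $2m-2\leq r$, a contradiction. Therefore $\zeta_1$ and $\zeta_2$ are both orthogonal to $\alpha$. Their reflections permute the long roots of $\N$ and change coordinates by at most $r$, so they preserve the set of such roots with coordinate $0$. So does $s_\eta=s_{\zeta_1}s_{\zeta_2}s_{\zeta_1}$, which contradicts~\eqref{eq:perp}.

\smallskip
$\bullet$ Assume $\eta\in\N$. Then $\eta$ satisfies (II), so $r=2$, $k_\alpha\geq4$ and $k_{\eta^*}\geq2$. Normalize so that $(\eta,\eta)=2$ and $(\alpha,\alpha)=4$, and note that $(\eta,\eta^*)=0$. The numbers $(\zeta_i,\alpha)$ lie in $\{0,\pm2\}$ and have sum $2$. So we may assume
\[(\zeta_1,\eta)+(\zeta_1,\eta^*)=(\zeta_1,\alpha)=2 .\]
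If $\zeta_1$ is short, both terms on the left equal $1$, because $\zeta_1\neq\eta,\eta^*$. Then $\eta^*-\zeta_1$ is a root with positive coordinate which is obtuse to $\eta$. This is impossible.

If $\zeta_1$ is long, then $(\zeta_1,\eta)=2$, since $\eta-\zeta_1$ is a root. So $\beta=-s_\eta\zeta_1=\eta+\zeta_2$ is a long root of $\N$, and $\beta^*=\zeta_1+(\eta^*-\eta)$. By~\eqref{eq:add} and (II) we have $k_\beta\leq2$ and $k_{\beta^*}\leq1$. This contradicts (I).
\end{proof}

\subsection{Sharpness}

We finish the proof of Theorem~\ref{thm:main}. Let $\lambda$ be a coweight. Take for $a$ and $b$ the points $\varepsilon\lambda$ and $(1-\varepsilon)\lambda$, with $\varepsilon>0$ small, both shifted by the same much smaller generic vector. Then $k_\alpha=\max\{(\alpha,\lambda)-1,0\}$ whenever $(\alpha,\lambda)\geq0$.

For $c\geq2$, take $\Phi=A_2$ or $B_2$, with simple roots $\beta$ (long) and $\gamma$. Let $(\beta,\lambda)=2$ and $(\gamma,\lambda)=c$. Then $k_\beta=1$, $k_\gamma=c-1$, and $\kappa=k_{\beta+r\gamma}=rc+1$. There are at least $c$ classes by Lemma~\ref{lem:obtuse}, so the pair is not tubular. In these two types every singular point lies on walls of all directions. Hence there are at most $c-1$ inverted points, all on the unique separating wall normal to $\beta$. They cut that wall into at most $c$ pieces, and by Lemma~\ref{lem:classes} the piece crossed determines the class. So there are exactly $c$ classes.

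For $c=1$ we use $E_8$ and $F_4$, where only the identity is tubular. In $E_8$, let $\lambda$ be the second fundamental coweight, which takes the value $3$ on the highest root. Then $\kappa=2$, and no two roots with $(\alpha,\lambda)\geq2$ are obtuse, since their sum would be a root. In $F_4$, with the coordinates of~\cite{Bourbaki}, let $\lambda=(3,1,0,0)$. Then $\kappa=3$, and the roots with positive coordinates are
\[e_1,\qquad e_1\pm e_j\ \ (j=2,3,4),\qquad\tfrac12(1,1,\pm1,\pm1),\]
which are pairwise non-obtuse. Both elements are FC by~\eqref{eq:crit}. \qed

\smallskip
The last two elements have lengths $44$ and $18$. They are thus the longest FC elements of $\aff E_8$ and $\aff F_4$, found by computer in~\cite{BJN}.

\section{Enumeration}\label{sec:enum}

We now list the elements of each defect, and count them by length.

\subsection{Parametrization}

Fix $i\in I$, and write $U_i=U_{\omega_i}$. Let $T_i$ be the $\omega_i$-tube containing $A_0$, and let $W^i$ be the set of $x\in W_0$ with $xA_0\subset T_i$. These are the minimal representatives of the cosets $W_ix$, so $P_i(q)=\sum_{x\in W^i}q^{\ell(x)}$. The sum of the roots in $U_i$ is $W_i$-invariant, so it does equal $h_i\omega_i$ for a positive integer $h_i$.

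The reflections in the $\omega_i$-walls generate the affine Weyl group $\aff W_i$ of $W_i$, which acts simply transitively on the $\omega_i$-tubes. We view it as a Coxeter group generated by the reflections in the walls of $T_i$, with length function $\ell_i$.

Each element of $Q^\vee\rtimes W_i$ permutes the $\omega_i$-tubes and raises $(\omega_i,\cdot)$ by an integer, its \emph{degree}. The elements of degree $0$ form $\aff W_i$. Hence there is a unique element $g_i$ of degree $1$ with $g_iT_i=T_i$.

\begin{proposition}\label{prop:param}
Let $i\in I$, $x\in W^i$ and $v=x^{-1}\omega_i$. Every $w\in W$ is uniquely of the form
\[w=x^{-1}\,u\,g_i^{\,m}\,y,\qquad u\in\aff W_i,\quad m\in\Z,\quad y\in W^i,\]
and then
\[d_v(w)=\ell_i(u),\qquad\sum_{\beta\in U_v}k_\beta(A_0,wA_0)=mh_i+\ell(x)-\ell(y).\]
In particular, the tubular elements are the identity and the products $x^{-1}g_i^{\,m}y$ with $i\in I$, $x,y\in W^i$ and $m\in\Z$.
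\end{proposition}

\begin{proof}
Each element of $Q^\vee\rtimes W_i$ is uniquely of the form $ug_i^m$, and $W^i$ represents the right cosets of this subgroup in $W$. This gives the factorization. The element $x$ carries $(A_0,wA_0)$ to $(xA_0,ug_i^myA_0)$, and carries $v$ to $\omega_i$. These two alcoves lie in $T_i$ and $uT_i$, so $d_v(w)=\ell_i(u)$.

For an alcove $A$ containing $a$, put $\haut(A)=\sum_{\beta\in U_i}\lfloor(\beta,a)\rfloor$. An element of degree $m$ raises $\haut$ by $mh_i$, and $\haut(yA_0)=-\ell(y)$ for $y\in W^i$. This gives the second formula. The last assertion follows from Proposition~\ref{prop:free}, since each free ray is spanned by exactly one vector $x^{-1}\omega_i$.
\end{proof}

\begin{lemma}\label{lem:axis}
Fix $j\geq0$. Suppose that $d_v(w)\leq j$ for a free vector $v$, and that $\ell(w)$ is large enough. Then $v\neq0$, and $v$ is unique up to a scalar. After replacing $v$ by $-v$ if necessary, $k_\beta\geq0$ for all $\beta\in U_v$. For $j=0$ it suffices that $\ell(w)>(r+1)N$.
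\end{lemma}

\begin{proof}
We have $v\neq0$ as soon as $\ell(w)>j$. Since $\Phi_v$ spans $v^\perp$, the vector $b-a$ stays at bounded distance from $\R v$, while its norm tends to infinity with $\ell(w)$. There are finitely many free lines, so the first claims follow.

Let $j=0$ and $\ell(w)>(r+1)N$. Then $c(w)=1$ and $\kappa(w)\geq r+2$. For $\Phi\neq G_2$ we conclude from~\eqref{eq:sign}. For $G_2$, we may assume $k_{\alpha_2}=0$. The five roots of $U_1$ take on $b-a$ the values $z\pm t$, $2z$ and $3z\pm t$, for some real $z,t$ with $|t|<\frac12$. Since $\kappa\geq4$, we have $|z|>\frac56$. So all five values have the sign of $z$, and the two long roots of $U_1$ have nonzero coordinates.
\end{proof}

\subsection{Periodicity and generating functions}

Let $\tau_i(j)$ be the number of elements of length $j$ in $\aff W_i$. By Bott's formula~\cite{Bott},
\[\sum_{j\geq0}\tau_i(j)\,t^j=\prod_{e}\frac{1+t+\dots+t^{e}}{1-t^{e}},\]
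where $e$ runs over the exponents of $W_i$. Define also the periodic function
\[\nu_i(\ell)=\#\{(x,y)\in W^i\times W^i:\ \ell(x)-\ell(y)\equiv\ell\pmod{h_i}\}.\]

\begin{theorem}\label{thm:count}
Fix $j\geq0$. For $\ell$ large enough, the elements of length $\ell$ and defect $j$ are, without repetition, the products $x^{-1}ug_i^{\,m}y$ with $i\in I$, $x,y\in W^i$, $\ell_i(u)=j$ and $j+mh_i+\ell(x)-\ell(y)=\ell$. Their number is
\[\sum_{i\in I}\tau_i(j)\,\nu_i(\ell-j).\]
In particular, for every $\ell>(r+1)N$ there are exactly $\sum_{i\in I}\nu_i(\ell)$ FC elements of length $\ell$.
\end{theorem}

\begin{proof}
Let $w$ have length $\ell$ and defect $j$. Lemma~\ref{lem:axis} provides a unique free ray, spanned by some $v=x^{-1}\omega_i$, with $d_v(w)=j$ and $k_\beta\geq0$ on $U_v$. Proposition~\ref{prop:param} then determines $u$, $m$ and $y$, and gives the length formula.

Conversely, let $w$ be one of the listed products, and put $v=x^{-1}\omega_i$. Then $d_v(w)=j$ and $\sum_{U_v}k_\beta=\ell-j>0$, so $\ell(w)\geq\ell$ and Lemma~\ref{lem:axis} applies. It shows that $d(w)=j$, and that $k_\beta\geq0$ on $U_v$. Hence $\ell(w)=\ell$.

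The last assertion follows because FC elements of length greater than $(r+1)N$ are tubular, by Theorem~\ref{thm:main}.
\end{proof}

The series of Corollary~A has $\sum_i\nu_i(\ell)$ as its coefficient of $q^\ell$ for large $\ell$, so that corollary is proved. Averaging over a period, the \emph{mean value} of the growth sequence of $W^{FC}$ is
\[\mu_W=\sum_{i\in I}\frac{P_i(1)^2}{h_i}.\]

\begin{example}\label{ex:E}
Write $[m]=1+q+\dots+q^{m-1}$, and reduce $P_i$ modulo $q^{h_i}-1$.
\begin{itemize}
\item In type $\aff G_2$ we get $[5]+1$. So $\nu_1(\ell)$ is $8$ if $5\mid\ell$, and $7$ otherwise.
\item In type $\aff E_6$ we get $2[12]+1+q^4+q^8$ for both nodes. So $\nu_i(\ell)$ is $63$ if $4\mid\ell$, and $60$ otherwise.
\item In type $\aff E_7$ we get $3[18]+1+q^9$. So $\nu_7(\ell)$ is $176$ if $9\mid\ell$, and $174$ otherwise.
\end{itemize}
The resulting counts agree with the computer calculations of~\cite{BJN}.
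\end{example}

\section{Elements with many commutation classes}\label{sec:many}

We now estimate $c(w)$ for arbitrary $w$. The idea is that a minimal gallery changes tube $d(w)$ times, and that its class essentially records where it does so.

\subsection{Order of magnitude}

We first describe a way of building galleries. Let $v$ be a free unit vector with $d=d_v(A,B)\geq1$. Call $z(p)=(v,p)$ the \emph{height} of a point $p$, and choose the sign of $v$ so that $L=z(b)-z(a)\geq0$. Tubes have bounded cross-sections, so there are constants $C_1$ and $K$, depending only on $W$, with the following two properties. First, $\ell(A,B)\leq C_1(L+d)$. Second, for $p,p'$ in the closure of one tube,
\begin{equation}\label{eq:K}
z(p')-z(p)\geq K\quad\Longrightarrow\quad(\beta,p'-p)>1\ \text{ for all }\beta\in U_v .
\end{equation}

A \emph{route} is a minimal gallery of $v$-tubes, from the tube containing $A$ to the tube containing $B$. It crosses $d$ open facets $F_1,\dots,F_d$, lying in $v$-walls $H_1,\dots,H_d$. Choose points $p_j\in F_j$ such that the heights of $a,p_1,\dots,p_d,b$ increase by at least $K$ at each step. The polygonal line through these points meets each $v$-wall at most once, and by~\eqref{eq:K} every $\beta\in U_v$ increases along it. After an arbitrarily small perturbation it is therefore a monotone path. We call such a path \emph{well spaced}.

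\begin{theorem}\label{thm:order}
There is a constant $C=C(W)$ such that every $w\in W$, of length $\ell$ and defect $d$, satisfies
\[C^{-d}\binom{\ell}{d}\leq c(w)\leq C^{d}\binom{\ell}{d}\qquad\text{and}\qquad c(w)\geq2^{\lfloor d/(6N)\rfloor}.\]
\end{theorem}

\begin{proof}
The case $d=0$ is clear, so let $d\geq1$. Choose a free $v$ with $d_v(w)=d$.

\smallskip
$\bullet$ \emph{The upper bound.} Cutting a reduced word at the $v$-walls gives a factorization $w=w_0s_1w_1\cdots s_dw_d$ in which each $w_j$ is tubular, hence FC. By Theorem~\ref{thm:count}, the number of tubular elements of any given length is at most some constant $M$. The class of the word is determined by the positions of the $s_j$, the letters $s_j$, and the elements $w_0,\dots,w_{d-1}$. Thus $c(w)\leq\binom{\ell}{d}(M|S|)^d$.

\smallskip
$\bullet$ \emph{The first lower bound.} Let $C_2>1$ be a large constant. If $\ell\leq C_2d$, then $\binom\ell d\leq(eC_2)^d$ and there is nothing to prove. Otherwise $v\neq0$. Fix a route, and in each $F_j$ fix a line parallel to $v$. Given integers $0<n_1<\dots<n_d<\lfloor L/K\rfloor$, let $p_j$ be the point of height $z(a)+Kn_j$ on the $j$th line. This defines a well spaced path.

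Consider two different choices, with $p_j\neq p_j'$. Since $U_v$ spans $V$, some $\beta\in U_v$ is not orthogonal to the normal of $H_j$. By~\eqref{eq:K}, a wall normal to $\beta$ strictly separates $p_j$ from $p_j'$. One path crosses this wall before $H_j$ and the other after, so the two classes differ by Lemma~\ref{lem:classes}. If $C_2$ is large enough, then $\lfloor L/K\rfloor-1\geq\ell/C_3\geq d$ for a constant $C_3$. Hence
\[c(w)\geq\binom{\lfloor L/K\rfloor-1}{d}\geq\Big(\frac{\ell}{C_3d}\Big)^d\geq(eC_3)^{-d}\binom{\ell}{d}.\]

\smallskip
$\bullet$ \emph{The second lower bound.} For $\xi\in V$, let $\Delta(\xi)$ be the minimum, over all free $v'$, of the sum of $|(\beta,\xi)|$ over the positive roots $\beta\in\Phi_{v'}$. This function is homogeneous of degree one, and $|d(A,B)-\Delta(b-a)|\leq N$ for every pair of alcoves. Suppose $m=\lfloor d/(6N)\rfloor\geq1$, and cut the segment $[a,b]$ into $m$ equal parts. Each part joins two alcoves whose defect is at least $(d-N)/m-N\geq4N$. By Theorem~\ref{thm:main}, FC elements have defect at most $3N$. So each part has at least two classes, and Lemma~\ref{lem:basic}(a) gives $c(w)\geq2^m$.
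\end{proof}

In types $\aff F_4$ and $\aff E_8$, where $d(w)=\ell(w)$, the number $c(w)$ is therefore exponential in the length throughout the group.

\subsection{The leading term}

\begin{theorem}\label{thm:lead}
Fix $d\geq1$. Let $w$ have defect $d$ and large length $\ell$. Write $w=x^{-1}ug_i^{\,m}y$ as in Theorem~\ref{thm:count}, and put $v=x^{-1}\omega_i$. Then
\[c(w)=\frac{|\mathcal R(u)|}{d!}\prod_{H}\iota(H)+O(\ell^{d-1}).\]
Here $\mathcal R(u)$ is the set of reduced words of $u$ in $\aff W_i$, the product is over the $d$ separating $v$-walls, and $\iota(H)$ is the number of inverted flats contained in $H$. Each $\iota(H)$ is of order $\ell$, and is at most $\ell/2$. The implied constants depend only on $W$ and $d$.
\end{theorem}

We need one more geometric fact.

\begin{lemma}\label{lem:disjoint}
Let $v\neq0$ be free. A point $p$ lying on exactly one $v$-wall $H$ lies on at most one singular flat.
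\end{lemma}

\begin{proof}
Since $v$ is free, every singular flat through $p$ lies in $H$. Suppose there are two of them, $X$ and $X'$. The roots normal to the walls through $p$ form a root system. The planes $X^\perp$ and $X'^\perp$ meet it in irreducible subsystems of rank two, both containing the root $\eta$ normal to $H$. So they lie in the span $E$ of one irreducible component, and $\dim E\geq3$. The Weyl group of this component permutes the singular flats through $p$. Hence all its images of $X^\perp$ contain $\eta$. Their intersection is a nonzero proper invariant subspace of $E$, which contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
Rescale $v$ to a unit vector. The routes correspond to the words of $\mathcal R(u)$. The quantity $L$ is of order $\ell$, and every monotone path from $A$ to $B$ stays within distance $O(1)$ of the line $a+\R v$.

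Call a singular flat \emph{transverse} if it is not parallel to $v$. It then lies in exactly one $v$-wall $H$, and meets each line of $H$ parallel to $v$ once. Each $v$-wall $H$ contains transverse flats, because $U_v$ spans $V$. They form finitely many orbits under translation by a nonzero vector of $Q^\vee\cap\R v$. So there is $\rho_H>0$ such that a segment of $H$ of length $t$ parallel to $v$ meets $\rho_Ht+O(1)$ of them.

Let $H$ be a separating $v$-wall, and let $X\subset H$ be a transverse flat which passes near the line $a+\R v$ at height $z$. The other walls through $X$ all pass near this line at height $z+O(1)$. Thus $X$ is inverted exactly when $z(a)<z<z(b)$, up to a bounded error at both ends. Only $O(1)$ inverted flats are parallel to $v$. Therefore
\begin{equation}\label{eq:iota}
\iota(H)=\rho_HL+O(1).
\end{equation}
Distinct inverted flats in $H$ use disjoint sets of at least two other separating walls, so $\iota(H)\leq\ell/2$.

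Fix a route. By Lemma~\ref{lem:disjoint}, the transverse flats in $H_j$ do not meet each other inside $F_j$. They therefore cut $F_j$ into a linearly ordered sequence of \emph{cells} of bounded diameter. Mark a point in each cell, in a periodic way. The heights of the marked points of $F_j$ have density $\rho_{H_j}$.

The \emph{signature} of a monotone path consists of its route and the $d$ cells that it crosses. It determines the commutation class, by Lemma~\ref{lem:classes}. Indeed, the way around an inverted flat parallel to $v$ is read from the route. A transverse inverted flat $X$ lies in some $H_j$, and the way around it is given by the side of $X$ on which $H_j$ is crossed.

Along a monotone path, $\lfloor(\beta,\cdot)\rfloor$ is nondecreasing for each $\beta\in U_v$. The sum of these roots is a positive multiple of $v$, so the height never drops by more than $O(1)$. The marked heights $z_1,\dots,z_d$ of a signature thus satisfy $z(a)\leq z_1\leq\dots\leq z_d\leq z(b)$, up to an error $O(1)$ in each inequality. Counting points in a simplex, the number of signatures is at most
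\begin{equation}\label{eq:simplex}
|\mathcal R(u)|\,\frac{L^d}{d!}\prod_H\rho_H+O(L^{d-1}).
\end{equation}

Conversely, fix a large constant $K'\geq K$. Consider all choices of a route and cells such that the heights $z(a),z_1,\dots,z_d,z(b)$ increase by at least $K'$ at each step. Their number is again~\eqref{eq:simplex}, and each is the signature of a well spaced path. Suppose that two of these paths lie in the same class. By Lemma~\ref{lem:classes}, the points where they cross a given $v$-wall $H$ are separated by no wall non-orthogonal to $H$. So the heights of these two points differ by at most a constant independent of $K'$. For $K'$ large, the two paths therefore cross the $v$-walls in the same order, and have the same route. They then cross the same cells as well, since distinct cells of $F_j$ are separated by a wall non-orthogonal to $H_j$.

Hence $c(w)$ is given by~\eqref{eq:simplex}, and~\eqref{eq:iota} completes the proof.
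\end{proof}

\subsection{Polynomial thresholds}

\begin{corollary}\label{cor:threshold}
Let $\delta\geq0$ be real. For all but finitely many $w\in W$,
\[c(w)\leq\ell(w)^\delta\quad\Longleftrightarrow\quad d(w)\leq\delta .\]
For $\ell$ large, the number of elements of length $\ell$ with at most $\ell^\delta$ commutation classes is
\[\sum_{i\in I}\ \sum_{0\leq j\leq\delta}\tau_i(j)\,\nu_i(\ell-j).\]
This is periodic in $\ell$, with period dividing the least common multiple of the $h_i$.
\end{corollary}

\begin{proof}
Write $\ell=\ell(w)$ and $d=d(w)$, with $\ell$ large. If $d=0$, then $c(w)=1$. If $1\leq d\leq\delta$, then Theorem~\ref{thm:lead} and the bound $|\mathcal R(u)|\leq d!$ give
\[c(w)\leq(\ell/2)^d+O(\ell^{d-1})\leq\ell^\delta .\]
Now suppose that $d>\delta$ and $c(w)\leq\ell^\delta$. The last bound of Theorem~\ref{thm:order} gives $d=O(\log\ell)$. The first bound then gives
\[c(w)\geq\Big(\frac{\ell}{Cd}\Big)^{d}\geq\Big(\frac{\ell}{Cd}\Big)^{\lfloor\delta\rfloor+1}>\ell^\delta,\]
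a contradiction. The count follows from Theorem~\ref{thm:count}.
\end{proof}

If $I\neq\emptyset$, the groups $\aff W_i$ are infinite, so the mean value of this count tends to infinity with $\delta$. A threshold growing faster than every polynomial therefore gives an unbounded growth sequence.

\begin{example}
In type $\aff E_6$, both groups $\aff W_i$ have type $\aff D_5$, so $\tau_i(1)=6$. By Example~\ref{ex:E}, for large $\ell$ the number of elements of length $\ell$ with at most $\ell$ commutation classes is $846$, $876$, $840$ or $840$, according as $\ell\equiv0,1,2$ or $3\pmod4$.
\end{example}

\section{Related work and further questions}

\subsection{Connection to earlier work}

Criteria for full commutativity in terms of inversions are due to Fan and Stembridge~\cite{FS} for finite Weyl groups, and to Cellini and Papi~\cite{CP} for affine ones. The formulation with obtuse pairs in Corollary~\ref{cor:FC} is a form of these criteria; see also Gandini~\cite{Gandini}. Lemma~\ref{lem:obtuse} is a quantitative refinement. In type $\aff A$ it can also be derived from the theorem of Billey, Chau and Liu~\cite{BCL} that the graph of commutation classes has diameter equal to the number of $321$-patterns. The flats in Lemma~\ref{lem:basic}(c) play the role of the contractible triples of Green and Losonczy~\cite{GL}.

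The link between infinite FC words and minuscule or cominuscule nodes is due to Gaetz and Gao~\cite{GG}, following Lam and Pylyavskyy~\cite{LP} in type $\aff A$. The free node of $G_2$ is of neither kind; it accounts for the infinite family found in~\cite{BJN}. The periodic heaps attached to minuscule representations are Green's full heaps~\cite{Green}, of which tubes are a geometric counterpart. In the classical types, product formulas equivalent to Corollary~A were obtained from heaps in~\cite{HJ,JN}.

\subsection{Temperley--Lieb algebras}

It is shown in~\cite{BJN} that, when $W^{FC}$ is infinite, the generalized Temperley--Lieb algebra of $W$ has growth function asymptotic to $\mu_W\ell$. Section~\ref{sec:enum} identifies this constant in all types as $\sum_{i\in I}|W_0/W_i|^2/h_i$.

\subsection{Further questions}

The main remaining problem is to count the non-tubular FC elements by a type-free formula. This would contain such a formula for $\aff E_8$ and $\aff F_4$, where every FC element other than the identity is non-tubular. It would also be interesting to determine the limit of $\frac1m\log c(t_{m\lambda})$, where $t_{m\lambda}$ is the translation by $m\lambda$ and $\lambda\in Q^\vee$. Theorem~\ref{thm:order} shows that this quantity tends to zero exactly when $\lambda$ is free.

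\end{document}
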